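\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\title{The local lifting problem with prescribed inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of odd characteristic $p$. We show that every action of the dihedral group of order $2p^n$ on $k[[y]]$ has a lift to characteristic zero in which the canonical inertia generators at all but one of the branch points are prescribed. We also determine exactly when all of them can be prescribed: one explicit number has to be nonzero. The same holds for every liftable action of a center-free group $\ZZ/p^n\rtimes\ZZ/m$ with $p\nmid m$.
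\end{abstract}

\section{Introduction}

\subsection{}

Fix an algebraically closed field $k$ of characteristic $p>2$ and a divisor $m\geq2$ of $p-1$. We identify the group $\mu_m\subset\ZZ_p^\times$ of $m$th roots of unity with its image in $\FF_p^\times$, and put $G:=\ZZ/p^n\rtimes\mu_m$. For $m=2$ this is the dihedral group $D_{p^n}$. Let $\phi$ be a \emph{local $G$-action}, that is, a faithful action on $k[[y]]$ by $k$-automorphisms. A \emph{lift} of $\phi$ is an action on $R[[y]]$ which reduces to $\phi$, where $R$ is a discrete valuation ring finite and flat over $W(k)$.

Let $h_1<\dots<h_n$ be the upper ramification jumps of the subgroup $\ZZ/p^n$. A lift can exist only if all $h_l$ are congruent to $-1$ modulo $m$, and for $m=2$ this always holds \cite[Proposition 1.6, Remarks 1.7 and 1.10]{Obus}. \emph{We assume this congruence throughout}, and put $\alpha_l:=(h_l+1)/m$ and $\alpha_0:=0$.

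The generic fiber of a lift is a Kummer cover of degree $p^n$ of an open disc. Once a primitive $p^n$th root of unity is fixed, each branch point $x$ has a Kummer exponent $a\in\ZZ/p^n$, which is the canonical generator of its inertia group. The branch points form $\alpha_n$ free $\mu_m$-orbits, and the exponent at $\xi x$ is $\xi a$. Choosing one point in each orbit, we get a tuple $\mathbf a=(a_1,\dots,a_{\alpha_n})$. It can be ordered so that
\begin{equation}\label{type}
 a_i\ \text{ generates }\ p^{l-1}\ZZ/p^n\ZZ\qquad\text{for }\alpha_{l-1}<i\leq\alpha_l .
\end{equation}
We call $\mathbf a$ the \emph{type} of the lift. Any tuple satisfying \eqref{type} is called a \emph{type for $\phi$}.

\begin{prob}\label{problem}
For which types $\mathbf a$ does $\phi$ have a lift of type $\mathbf a$?
\end{prob}

Let $g$ be the permutation matrix of a $p$-cycle. For $\mathbf b\in\FF_p^{\alpha}$, let $N(\mathbf b)$ be the coefficient of $y_1\cdots y_\alpha$ in the power series
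\[
 \det(1+L)^{(m\alpha-1)/(mp)}\in\mathbb{Q}[[y_1,\dots,y_\alpha]],
 \qquad L:=\sum_{i=1}^\alpha y_i\sum_{\xi\in\mu_m}\big(1-g^{\xi b_i}\big).
\]

\begin{thm}\label{main}
Let $\mathbf a$ be a type for $\phi$, and let $\bar{\mathbf a}$ be the reduction of $(a_1,\dots,a_{\alpha_1})$ modulo $p$.
\begin{enumerate}
\item[(i)] The action $\phi$ has a lift of type $\mathbf a$ if and only if $N(\bar{\mathbf a})\neq0$.
\item[(ii)] There is always a unit $a_1'\in\ZZ/p^n$ such that $\phi$ has a lift of type $(a_1',a_2,\dots,a_{\alpha_n})$.
\end{enumerate}
\end{thm}

The exceptional entry in (ii) cannot be avoided. For instance, for $G=D_{p^n}$ and $h_1=3$, the criterion says that a type occurs if and only if $a_1\not\equiv\pm a_2\pmod p$. If $h_1=m-1$, every type occurs.

Theorem \ref{main} says in particular that all constraints on the type come from the quotient $\ZZ/p\rtimes\mu_m$. We prove the following more precise statement.

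\begin{thm}\label{tower}
Let $n\geq2$, let $\phi'$ be the local action of $\ZZ/p^{n-1}\rtimes\mu_m$ obtained from $\phi$ by taking invariants, and let $\mathbf a$ be a type for $\phi$. Then every lift of $\phi'$ of type $(a_i \bmod p^{n-1})_{i\leq\alpha_{n-1}}$ is, after a finite extension of $R$, the quotient of a lift of $\phi$ of type $\mathbf a$.
\end{thm}

\subsection{}

The existence of \emph{some} lift is known. It was proved by Bouw--Wewers \cite{BW} for $D_p$, and by Bouw--Wewers--Zapponi \cite{BWZ} for $n=1$ and all $m$. After the proof of the Oort conjecture \cite{OW,Pop}, Obus \cite{Obus} conjectured it for all $n$. Hayashi \cite{Hay} has recently proved it for $D_{p^n}$, using a suitably chosen tuple of exponents at each level. Kalita--Ray \cite{KR} have proved a refined form of the conjecture for all $m$. Theorem \ref{main} (ii) contains the existence of a lift, and our proof does not use \cite{Hay} or \cite{KR}.

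As far as we know, Problem \ref{problem} has been studied only for $n=1$. Partial results are in \cite[\S\S 4.1, 5.2]{BW} and in \cite{BWZ}, which gives a necessary and a different sufficient condition. For the group $\ZZ/p$ and conductor less than $p$, the relevant differential forms are counted in \cite{FR}. In characteristic zero, counts of this kind are due to Gendron--Tahar \cite{GT}, Chen--Prado \cite{CP} and, in the setting corresponding to $m\geq 2$, Chen--Gendron--Prado--Tahar \cite{CGPT}. Proposition \ref{count} is an analogue of these counts.

We do not treat $p=2$ or cyclic groups. We also have no closed description of the zeroes of $N$.

\begin{question}
If $m\geq3$, is $N(\bar{\mathbf a})$ always nonzero?
\end{question}

\subsection{}

In \S\ref{kummer} we use tilting to express good reduction by congruences for power sums in characteristic $p$. This rests on the Artin--Hasse description of solvable equations of rank one (see \cite{Pul}) and on the map from $A_{\rm inf}$ to Witt vectors \cite[\S3]{BMS}. In \S\ref{ext} we solve the congruences one level at a time. Comparing with a lift of minimal conductor is an idea of \cite{OW}. Replacing a Jacobian condition by a finiteness argument also occurs in \cite{KR,Hay}. Our main point is that the step from $n-1$ to $n$ reduces to the case $n=1$ of Theorem \ref{main} (ii), for the conductor $h_n$. The case $n=1$ is treated in \S\ref{small} for conductors less than $(m-1)p$, and in \S\ref{large} in general.

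\section{Kummer covers of the disc}\label{kummer}

The aim of this section is Proposition \ref{tilt}, which moves the lifting problem to characteristic $p$. We enlarge $R$ whenever necessary.

\subsection{}

Write $k[[y]]^{\ZZ/p^n}=k[[z]]$, with $\mu_m$ acting linearly on $z$, and put $T:=1/z$. The action $\phi$ corresponds to a character
\[
 \psi\in H^1(k((z)),\ZZ/p^n)=H^1(\operatorname{Spec}k[T],\ZZ/p^n).
\]
As $h_1\equiv-1\pmod m$, this character is \emph{equivariant}: the substitution $z\mapsto\xi z$ multiplies it by $\xi$. Recall that $p\nmid h_1$ and $h_l\geq ph_{l-1}$, with equality if $p\mid h_l$.

Let $f=\prod_i(1-x_iT)^{a_i}$, with $a_i\in\ZZ$ and $x_i$ in the maximal ideal of $R$. We say that $f$ has \emph{\'etale reduction} if the normalization of $R[T]$ in the cover $Y^{p^n}=f$ is \'etale along the special fiber. In that case $f$ has a \emph{reduction} in $H^1(\operatorname{Spec}k[T],\ZZ/p^n)$, and products reduce to sums. For tuples $\mathbf a$ and $x$ of length $\alpha$ we put
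\[
 f_{\mathbf a,x}:=\prod_{i=1}^\alpha\prod_{\xi\in\mu_m}(1-\xi x_iT)^{\xi a_i},
\]
where the exponents are lifted to $\ZZ$.

\begin{lem}\label{different}
\begin{enumerate}
\item[(i)] Let $\mathbf a$ satisfy \eqref{type}, with $\alpha_n$ replaced by some $\alpha>\alpha_{n-1}$. Suppose that $f_{\mathbf a,x}$ has \'etale reduction $\psi'$, of order $p^n$ and with jumps $h_1,\dots,h_{n-1},h'$. Then $h'\leq m\alpha-1$. If $\alpha=\alpha_n$ and $\psi'=\psi$, then $f_{\mathbf a,x}$ defines a lift of $\phi$ of type $\mathbf a$.
\item[(ii)] Every lift of $\phi$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
The degree of the different on the generic fiber is at least that of the normalized special fiber, with equality if and only if the special fiber is smooth \cite[I.3.4]{GM}. Both degrees have the form $\sum_l(p^l-p^{l-1})n_l$. On the generic fiber, $n_l$ is the number of branch points whose exponent is nonzero modulo $p^l$. On the special fiber, $n_l-1$ is the $l$th jump. Moreover, the cover is equivariant, so it is Galois with group $G$ over the $z^m$-line. This gives (i).

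By the local--global principle \cite[Th\'eor\`eme 3.3.4]{BM}, a lift of $\phi$ extends to a $G$-equivariant lift of the cover of $\mathbb P^1_k$ defined by $\psi$. Kummer theory now gives (ii).
\end{proof}

\subsection{Tilting}

Let $\Omega$ be the completed algebraic closure of $\Frac W(k)$, with ring of integers $\OO_\Omega$. We use the following standard facts, see \cite[\S3]{BMS}. The tilt $\Omega^\flat$ is a complete algebraically closed valued field containing $k$. Let $\OO$ be its ring of integers and $\m$ the maximal ideal. There is a multiplicative surjection $\OO\to\OO_\Omega$, $X\mapsto X^\sharp$, which preserves absolute values and residues in $k$. The elements $X$ for which $X^\sharp$ is algebraic over $W(k)$ are dense. The map
\[
 \theta:W(\OO)\to\OO_\Omega,\qquad \sum_\nu p^\nu[A_\nu]\mapsto\sum_\nu p^\nu A_\nu^\sharp,
\]
is a ring homomorphism. Finally, a compatible system of $p$-power roots of unity gives an element $\eta\in\m$ with $(1+\eta)^\sharp=1$ and $|\eta|=|\zeta_p-1|^p$.

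We write $\sigma$ for the Frobenius of $W(\OO)$ and put $q:=[1+\eta]$. The element $q-1$ is congruent to $\eta$ modulo $p$, so it is not a zero divisor in $W_n(\OO)$.

\begin{prop}\label{tilt}
Let $f=\prod_i(1-x_iT)^{a_i}$, where $x_i=X_i^\sharp\in R$ and $X_i\in\m$.
\begin{enumerate}
\item[(i)] The function $f$ has \'etale reduction if and only if $\sum_ia_i[X_i]^e$ lies in $(q-1)W_n(\OO)$ for all $e\geq1$.
\item[(ii)] Suppose that $n=1$ and $\sum_i a_iX_i^e=\eta\gamma_e$ with $\gamma_e\in\OO$. Then the reduction of $f$ is the Artin--Schreier class of $\kappa\sum_{p\nmid e}\bar\gamma_eT^e/e$, where $\kappa\in k^\times$ does not depend on $f$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f$ has \'etale reduction, the cover splits over $R[[T]]$. Conversely, if it splits over $R[[T]]$, it is \'etale at the point $T=0$ of the special fiber, hence along the whole special fiber by purity. So $f$ has \'etale reduction if and only if it is a $p^n$th power in the torsion-free group $1+T\OO_\Omega[[T]]$.

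Let $E(t)=\exp(\sum_jt^{p^j}/p^j)\in\ZZ_p[[t]]$ be the Artin--Hasse series. Consider a family $A$ of Witt vectors $A_e=\sum_\nu p^\nu[A_{e,\nu}]$, indexed by the positive integers $e$ prime to $p$. Put
\[
 \mathcal E(A):=\exp\Big(-\sum_{e}\sum_{j\geq 0}\theta(\sigma^jA_e)\frac{T^{ep^j}}{ep^j}\Big)
 =\prod_{e,\nu}E(A_{e,\nu}^\sharp T^e)^{-p^\nu/e}.
\]
Then $\mathcal E$ is a homomorphism to $1+T\OO_\Omega[[T]]$. It kills the multiples of $q-1$, because $\theta(\sigma^jq)=1$. We have $f=\mathcal E(S)$, where $S_e=\sum_ia_i[X_i]^e$. So the condition in (i) is sufficient.

Conversely, suppose that $f$ is a $p^n$th power. By induction on $n$ we have $S\equiv p^{n-1}A\pmod{q-1}$ for some $A$. Then $\mathcal E(A)$ is a $p$th power, and so is $f_0:=\prod_eE(A_{e,0}^\sharp T^e)^{-1/e}$. For $|c|<1$ the series $f_0(cT)$ is a $p$th power in the Tate algebra. Up to terms of smaller Gauss norm,
\[
 f_0(cT)-1=-\sum_eA_{e,0}^\sharp c^eT^e/e .
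\]
If $(1+H)^p-1$ has norm greater than $|\eta|$, its leading part is $H^p$, which involves only exponents divisible by $p$. Hence $|A_{e,0}||c|^e\leq|\eta|$ for all $e$ and $c$, and so $A_e\in(q-1,p)$. This proves the condition for $p\nmid e$. Applying $\sigma$ gives it for all $e$.

For (ii) take $A=S$. Then $|A_{e,\nu}|\leq\max_i|X_i|^e$, so $f/f_0$ is the $p$th power of a unit of the Tate algebra. Substituting $Y=1+(\zeta_p-1)Y'$ in $Y^p=f_0$ and reducing gives the stated class.
\end{proof}

For $f=f_{\mathbf a,x}$ the $e$th power sum vanishes unless $e=m j-1$ for some $j$. Thus $f_{\mathbf a,x}$ has \'etale reduction if and only if
\begin{equation}\label{witt}
 \sum_{i=1}^\alpha a_i[X_i]^{mj-1}=(q-1)c_j,\quad c_j\in W_n(\OO),\qquad\text{for all }j\geq1 .
\end{equation}
We call such a tuple $X$ \emph{nondegenerate} if the image $\bar c_\alpha$ of $c_\alpha$ in $W_n(k)$ is nonzero.

\section{Extension of lifts}\label{ext}

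Here we prove Theorem \ref{tower}, using one result on the case $n=1$ whose proof comes later.

\subsection{}

Put $r:=(p-1)/m$ and $j^*:=pj-r$, so that $mj^*-1=p(mj-1)$. We call a positive integer $j$ \emph{primitive} if $p\nmid mj-1$, that is, if it is not of the form $i^*$. We write $w:=z^m$. The Cartier operator satisfies
\[
 \C\Big(\sum_j f_jw^{-j}\,dz\Big)=\sum_jf_{j^*}^{1/p}\,w^{-j}\,dz .
\]

A tuple $\mathbf b\in(\FF_p^\times)^\alpha$ is \emph{realizable} if the system
\begin{equation}\label{system}
 \sum_{i=1}^\alpha b_iz_i^{mj-1}=0\quad(1\leq j<\alpha),\qquad
 \sum_{i=1}^\alpha b_iz_i^{m\alpha-1}=1
\end{equation}
has a solution in $k^\alpha$. The system says that $\sum_ib_iz_i^{m-1}/(w-z_i^m)=1/\prod_i(w-z_i^m)$. Equivalently, the $z_i^m$ are distinct and nonzero, and $m\,dz/\prod_i(z^m-z_i^m)$ has residue $\xi b_i$ at $\xi z_i$. This forces $\alpha$ to be primitive.

\begin{prop}\label{allbutone}
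Let $\alpha$ be primitive. For all $b_2,\dots,b_\alpha\in\FF_p^\times$ there is a $b_1\in\FF_p^\times$ such that $(b_1,\dots,b_\alpha)$ is realizable.
\end{prop}

The proof is given in \S\ref{smallone} and \S\ref{largeone}. From the present section it uses only Corollary \ref{irreducible}, which does not depend on Proposition \ref{allbutone}.

\subsection{The equations for one step}

A sequence $(e_j)_{j\geq1}$ is \emph{$P$-recurrent}, for a monic polynomial $P$, if $P(w)\sum_je_jw^{-j}$ is a polynomial. It is then determined by its first $\deg P$ terms.

An \emph{initial datum} of length $\beta\geq0$ consists of $X_1,\dots,X_\beta\in\m$ and a $\prod_{i\leq\beta}(w-X_i^m)$-recurrent sequence $(e_j)$ in $\OO$. We require that
\[
 \epsilon_j:=(e_{j^*}-e_j^p)/\eta
\]
lies in $\OO$ for all $j$, and that $\bar\epsilon_\beta\neq0$ if $\beta>0$. The sequence $(\epsilon_j)$ is recurrent for $\prod_{i\leq\beta}(w-X_i^{mp})$, so $\bar\epsilon_j=0$ for $j>\beta$.

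Fix an initial datum, an integer $\alpha>\beta$ and $b_{\beta+1},\dots,b_\alpha\in\FF_p^\times$. For $X_{\beta+1},\dots,X_\alpha\in\Omega^\flat$ put
\[
 \gamma_j:=\frac1\eta\Big(e_j+\sum_{i>\beta}b_iX_i^{mj-1}\Big),\qquad
 P:=\prod_{i=1}^\alpha(w-X_i^m),\qquad F:=\sum_j\gamma_jw^{-j}.
\]
Then $F=Q/P$, where $Q$ is the polynomial part of $P\sum_{j\leq\alpha}\gamma_jw^{-j}$. Moreover,
\begin{equation}\label{frob}
 \gamma_{j^*}=\epsilon_j+\eta^{p-1}\gamma_j^p .
\end{equation}
So if $\gamma_j\in\OO$ for all primitive $j\leq\alpha$, the same holds for all $j\leq\alpha$. If in addition all $X_i$ lie in $\m$, then $\gamma_j\in\m$ for $j>\alpha$.

\begin{prop}\label{step}
Let $\beta\geq1$. Suppose that $\alpha=\beta^*$, or that $\alpha>\beta^*$ is primitive. Let elements $\bar\gamma_j\in k$ be given for the primitive $j\leq\alpha$, with $\bar\gamma_\alpha\neq0$ in the second case. Then there are $X_{\beta+1},\dots,X_\alpha\in\m$ such that, for these $j$, the element $\gamma_j$ lies in $\OO$ and reduces to $\bar\gamma_j$.
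\end{prop}

\begin{proof}[Proof for $\alpha=\beta^*$]
There are $\alpha-\beta$ primitive indices $j\leq\alpha$. The Jacobian determinant of the corresponding $\gamma_j$ with respect to $X_{\beta+1},\dots,X_\alpha$ is a nonzero multiple of the polynomial $\det(X_i^{mj-2})$. So these $\gamma_j$ define a dominant map. A residue polydisc is Zariski dense. Hence there are $X_i\in\Omega^\flat$ for which the $\gamma_j$ have the required reductions.

It remains to see that $X_i\in\m$. For the Gauss norm we have $|Q|\leq|P|$. So $F$ has a reduction $\bar F\in k(w)$, whose pole order at $w=0$ is at most the number of $i\leq\alpha$ with $X_i\in\m$. By \eqref{frob},
\[
 \C(F\,dz)=\Big(\sum_j\epsilon_j^{1/p}w^{-j}+\eta^{1-1/p}F\Big)dz .
\]
The Cartier operator commutes with reduction, so $\C(\bar F\,dz)=\sum_{j\leq\beta}\bar\epsilon_j^{1/p}w^{-j}dz$. As $\bar\epsilon_\beta\neq0$, the function $\bar F$ has a pole of order at least $\beta^*=\alpha$ at $w=0$.
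\end{proof}

\subsection{The case $\alpha>\beta^*$}

Let $\alpha>\beta^*$ be primitive and $\bar\gamma_\alpha\neq0$. For the moment we allow $\beta=0$. Let $\delta\geq\beta$ be the number of $j\geq1$ with $j^*\leq\alpha$.

Regard $X_1,\dots,X_\alpha,e_1,\dots,e_\beta,\eta$ as indeterminates over $k$. Define the remaining $e_j$, and all $\epsilon_j$ and $\gamma_j$, by the formulas above. Let $B$ be the $k$-algebra generated by all these elements. By the recurrences, $B$ is a finitely generated domain of dimension $\alpha+\beta+1$. Let $I\subset B$ be the ideal generated by
\begin{equation}\label{params}
 X_1,\dots,X_\beta,\quad\eta,\quad\epsilon_j-\bar\epsilon_j\ \ (j\leq\beta),\quad
 \gamma_j-\bar\gamma_j\ \ (j\leq\alpha\text{ primitive}).
\end{equation}

\begin{lem}\label{open}
Suppose that $B$ has a maximal ideal $\n$ which contains $I$ and all the $X_i$. Then, for the given initial datum, there are $X_{\beta+1},\dots,X_\alpha\in\m$ such that $\gamma_j=\bar\gamma_j$ for all primitive $j\leq\alpha$.
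\end{lem}

\begin{proof}
\emph{Step 1: $\dim B_\n/IB_\n\leq\delta-\beta$.} We work modulo a prime $\mathfrak p$ with $I\subset\mathfrak p\subset\n$. Then $e_j=0$ for $j>\beta$ and $e_j^p=e_{j^*}$, so all $e_j$ vanish. By \eqref{frob} we have $\gamma_{j^*}=\bar\epsilon_j$ for all $j$. In particular $\gamma_1,\dots,\gamma_\alpha\in k$. Write
\[
 P=w^{d_0}\prod_{l=1}^s(w-w_l)^{d_l},
\]
with distinct nonzero $w_l$. We have to bound the transcendence degree of $K:=k(w_1,\dots,w_s)$. The polynomials $P$ and $Q$ are coprime, because modulo $\n$ we have $P=w^\alpha$ and $Q(0)=\bar\gamma_\alpha$.

The form $(F-\sum_{j\leq\beta}\bar\epsilon_jw^{-j^*})\,dz$ is killed by $\C$. It follows that $d_0\geq\beta^*$ and that $p\nmid d_l-1$ for $l\geq1$. Integrating the partial fraction expansion term by term, we find a primitive $zH(w)$ with $H=\sum_{j\geq1}H_jw^{-j}\in K(w)$. The function $H$ has a pole of exact order $d_l-1$ at $w_l$, and of order at most $d_0$ at $0$. For primitive $j\leq\alpha$ we have $H_j=\gamma_j/(1-mj)\in k$. Since $d_0\geq\beta^*$, we may also arrange that $H_{j^*}=0$ for $j\leq\beta$.

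Let $D$ be a $k$-derivation of $K$ which kills $H_{j^*}$ for $\beta<j\leq\delta$. Apply $D$ to the coefficients of $H$. Then $P\cdot DH$ is a polynomial and $DH=O(w^{-\alpha-1})$, so $DH=0$. The term of order $-d_l$ at $w_l$ shows that $Dw_l=0$. Hence $D=0$. So the space of $k$-derivations of $K$ has dimension at most $\delta-\beta$, which proves Step 1.

\emph{Step 2.} Let $A$ be the power series ring over $k$ in the symbols \eqref{params} and $\delta-\beta$ further variables. It has dimension $\alpha+\beta+1$. By Step 1 we can choose images of the further variables such that the completion $\hat B_\n$ is finite over $A$. The map $A\to\hat B_\n$ factors through the finite free $A$-algebra
\[
 A':=A[e_1,\dots,e_\beta]/(e_j^p-e_{j^*}+\eta\epsilon_j)_{j\leq\beta},
\]
where $e_{j^*}$ is the linear form in $e_1,\dots,e_\beta$ given by the recurrence.

We claim that $A'$ is a domain. Over $\Frac A$, substitute $e_j=\sum_{i\leq\beta}v_iX_i^{mj-1}$. The equations become $\sum_i(v_i-v_i^p)X_i^{p(mj-1)}=\eta\epsilon_j$, that is,
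\[
 v_i-v_i^p=g_i:=\frac{\eta\,U_i}{X_i^{p(m-1)}\prod_{i'\neq i}(X_i^m-X_{i'}^m)^p}
 \qquad(i\leq\beta).
\]
Here $U_i\in A$ has constant term $\bar\epsilon_\beta$, so it is a unit. An $\FF_p$-linear combination of $g_1,\dots,g_\beta$ which involves $g_i$ has a pole along $X_i=0$. Its leading coefficient has $\eta$-adic valuation one, so it is not a $p$th power. Such a combination is therefore not of the form $v-v^p$, and the claim follows from Artin--Schreier theory.

\emph{Step 3.} The map $A'\to\hat B_\n$ is finite, both rings have the same dimension, and $A'$ is a domain. So the map is injective. The initial datum defines a homomorphism $A'\to\OO$, where we send the $\gamma_j-\bar\gamma_j$ and the further variables to $0$. It extends to a homomorphism $\hat B_\n\to\Omega^\flat$. By integrality the extension is a local homomorphism to $\OO$. The images of the $X_i$ are as required.
\end{proof}

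\begin{cor}\label{irreducible}
Let $n=1$. If $\phi$ has a lift of type $\mathbf b$, then $\mathbf b$ is realizable.
\end{cor}

\begin{proof}
Put $\alpha=\alpha_1$ and $\beta=0$. Choose $z$ such that $\psi$ is the class of $T^{h_1}$. Lemma \ref{different} and Proposition \ref{tilt} give $X_i\in\m$ such that all $\gamma_j$ are integral, $\bar\gamma_\alpha\neq0$, and $\bar\gamma_j=0$ for primitive $j<\alpha$. Let $\n$ be the kernel of the resulting map $B\to\OO\to k$. By Lemma \ref{open} and \eqref{frob}, there are $X_i$ with $\gamma_j=0$ for all $j<\alpha$ and $\gamma_\alpha\neq0$. After scaling, this solves \eqref{system} over $\Omega^\flat$. Hence there is a solution over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step} for $\alpha>\beta^*$]
It suffices to construct $\n$. Put $v_i:=b_i$ for $i>\beta$. Consider the following equations over $k[[t]]$ in the unknowns $z_1,\dots,z_\alpha,v_1,\dots,v_\beta$:
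\begin{align*}
 \sum_{i\leq\alpha}v_iz_i^{mj-1}&=t^{m(\alpha-j)}\bar\gamma_j&&(j\leq\alpha\text{ primitive}),\\
 \sum_{i\leq\beta}(v_i-v_i^p)z_i^{p(mj-1)}&=t^{m(\alpha-j^*)}\bar\epsilon_j&&(j\leq\beta).
\end{align*}
Since $\beta\geq1$, Proposition \ref{allbutone} gives, after scaling, a solution of these equations at $t=0$ in which all $v_i$ lie in $\FF_p^\times$ and the $z_i^m$ are distinct and nonzero. At this point, by Vandermonde, the first group of equations has maximal rank in the $z_i$. The second group has maximal rank in the $v_i$ and zero derivative in the $z_i$. So the solution lifts to $k[[t]]$.

Now put $X_i:=tz_i$, $e_j:=\sum_{i\leq\beta}v_iX_i^{mj-1}$ and $\eta:=t^{m\alpha-1}$. Then $\epsilon_j=\bar\epsilon_j$ for $j\leq\beta$, and $\gamma_j=\bar\gamma_j$ for primitive $j\leq\alpha$. We obtain a homomorphism $B\to k[[t]]$, and take $\n$ to be the inverse image of $(t)$.
\end{proof}

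\subsection{The proof of Theorem \ref{tower}}

We use induction on $n$. Along with the theorem we prove that the tuple $X$ attached to any lift of $\phi$ is nondegenerate. For $n=1$ this follows from Proposition \ref{tilt} (ii).

Let $n\geq2$, $\beta:=\alpha_{n-1}$ and $\alpha:=\alpha_n$. Then $\alpha=\beta^*$, or $\alpha>\beta^*$ is primitive. Write $a_i=p^{n-1}b_i$ for $i>\beta$. Let $X_1,\dots,X_\beta$ belong to the given lift of $\phi'$. We identify $p^{n-1}W_n(\OO)$ with $\OO$. By \eqref{witt} for $\phi'$ we can write, in $W_n(\OO)$,
\[
 \sum_{i\leq\beta}a_i[X_i]^{mj-1}=(q-1)c_j+p^{n-1}e_j .
\]
We choose $c_j$ and $e_j$ for $j\leq\beta$, and extend them by the recurrence given by $\prod_{i\leq\beta}(w-[X_i]^m)$. Then $\bar c_j=0$ for $j>\beta$. On the left hand side, $\sigma$ replaces $j$ by $j^*$. Therefore
\[
 p^{n-1}(e_{j^*}-e_j^p)=(q-1)\big((1+q+\dots+q^{p-1})\sigma(c_j)-c_{j^*}\big).
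\]
The second factor on the right vanishes modulo $p^{n-1}$. It follows that $\epsilon_j\in\OO$ and $p^{n-1}\bar\epsilon_\beta=p\,\sigma(\bar c_\beta)$. This is nonzero by the induction hypothesis, so we have an initial datum. For $X_{\beta+1},\dots,X_\alpha\in\m$, condition \eqref{witt} holds if and only if all $\gamma_j$ lie in $\OO$. The coefficients in \eqref{witt} are then $c_j+p^{n-1}\gamma_j$.

The conclusion of Proposition \ref{step} survives a small change of the new $X_i$, so we may always assume that the $X_i^\sharp$ are algebraic. We first apply the proposition with $\beta^*$ in place of $\alpha$, with arbitrary new exponents and all $\bar\gamma_j=0$. This gives a function with \'etale reduction $\psi_0$. The character $\psi_0$ is equivariant and congruent to $\psi$ modulo $p^{n-1}$. By Lemma \ref{different} its last jump is $ph_{n-1}$. Hence $\psi-\psi_0$ is the Artin--Schreier class of a unique polynomial
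\[
 \kappa m\sum_{j\leq\alpha\text{ primitive}}\frac{g_j\,T^{mj-1}}{mj-1},\qquad g_j\in k,
\]
and $g_\alpha\neq0$ if $\alpha>\beta^*$.

Now let $X$ be any solution of \eqref{witt} which extends $X_1,\dots,X_\beta$. The quotient of $f_{\mathbf a,x}$ by the function just constructed is a $p^{n-1}$th power. Applying Proposition \ref{tilt} (ii) to its root, we see that $f_{\mathbf a,x}$ reduces to $\psi$ if and only if $\bar\gamma_j=g_j$ for all primitive $j\leq\alpha$. Such an $X$ exists by Proposition \ref{step}, and by Lemma \ref{different} it gives the desired lift. Every such $X$ is nondegenerate, since $\bar\gamma_\alpha$ equals $g_\alpha$ if $\alpha>\beta^*$ and $\bar\epsilon_\beta$ if $\alpha=\beta^*$. \qed

\section{Types for small conductor}\label{small}

From now on $n=1$, and we write $h=m\alpha-1$. In this section we count the solutions of \eqref{system} for $\alpha<p-r$, that is, for $h<(m-1)p$. In this range all $j\leq\alpha$ are primitive.

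\subsection{Differential forms with general residues}

In this subsection and the next we also allow the auxiliary case $m=1$. There the bound is $\alpha\leq p$, and configurations of poles are taken modulo translation.

Let $\alpha=d_0+d_1+\dots+d_s$, with $d_0\geq0$, $s\geq1$ and $d_1,\dots,d_s\geq1$. If $m=1$ we require $d_0=0$ and $s\geq2$. Consider the forms
\[
 \omega_\tau:=\frac{dz}{z^{md_0}\prod_{l=1}^s(z^m-\tau_l^m)^{d_l}},
\]
where the $\tau_l^m$ are distinct, and nonzero if $m\geq2$. The \emph{residue map} sends $\tau$ to $(\Res_{\tau_l}\omega_\tau)_l$. For $m=1$ its target is the hyperplane $\sum c_l=0$. A vector $c$ in the target is \emph{general} if no sum $\sum_{l\in J}\xi_lc_l$ vanishes, where $\xi_l\in\mu_m$ and $J$ is nonempty (and proper, if $m=1$). Put
\[
 D_s:=\prod_{j=0}^{s-1}(h-jm)\quad(m\geq2),\qquad D_s:=\prod_{j=0}^{s-2}(h-j)\quad(m=1).
\]

\begin{lem}\label{general}
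The residue map is \'etale and does not take the value $0$. Its fiber over a general vector has $D_s$ points.
\end{lem}

\begin{proof}
Let $g_j$ be the termwise primitive of $z^{mj-2+md_0}\prod_l(z^m-\tau_l^m)^{d_l-1}$, for $j=1,\dots,s$. It has degree $h-m(s-j)$. For $m=1$ we take $g_1:=1$ instead. The matrix $(g_j(\tau_l))$ is invertible: a combination of the $g_j$ which vanishes at all $\tau_l$ is divisible by the denominator of $\omega_\tau$, which has degree $h+1$. The residue theorem for $g_j\omega_\tau$ now shows that $\omega_\tau$ has residues $c$ if and only if
\begin{equation}\label{bezout}
 \sum_lc_lg_j(\tau_l)=0\quad(j<s),\qquad \sum_lc_lg_s(\tau_l)=\frac1{mh}.
\end{equation}
In particular $c\neq0$.

The left hand sides are homogeneous polynomials in $\tau$, and the product of their degrees is $D_s$. (For $m=1$ we omit the first equation and set $\tau_1=0$.) Let $c$ be general, and let $\tau\neq0$ be arbitrary. Let $s'$ be the number of distinct values $\tau_l^m$, not counting $0$ if $m\geq2$. Then $g_1,\dots,g_{s'}$ are the polynomials attached as above to a configuration of $s'$ points. By the invertibility just proved, the first $s'$ left hand sides in \eqref{bezout} do not all vanish. So \eqref{bezout} has no solution with $s'<s$ and none at infinity. By B\'ezout's theorem the fiber has length $D_s$.

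Finally, a tangent vector in the kernel of the residue map gives a variation $\dot\omega$ of $\omega_\tau$ without residues. Its poles at the $\tau_l$ have order at most $d_l+1\leq p$, so we can integrate it term by term. The primitive vanishes at infinity and has the same denominator as $\omega_\tau$. It is $O(z^{-h-1})$, because $\dot\omega=O(z^{-h-1-m})\,dz$ and no exponent $mj-1\leq h$ is divisible by $p$. So it is a constant multiple of $\omega_\tau/dz$. For $m\geq2$ the constant is zero by equivariance. For $m=1$ the tangent vector is a translation.
\end{proof}

\subsection{A recursion}

Let $\mathbf b\in(\FF_p^\times)^\alpha$. For $m\geq2$ let $N'(\mathbf b)$ be the number of solutions of \eqref{system}, with $N'(\emptyset):=1$.

A \emph{block} is a nonempty tuple in $\FF_p^\times$ with sum zero. For a block $\mathbf b$ of length at most $p$, let $M(\mathbf b)$ be the number of tuples $(z_i)$, modulo translation, with $\sum_ib_i/(z-z_i)=1/\prod_i(z-z_i)$.

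A \emph{decomposition} of $\mathbf b$ is a partition of the index set into a possibly empty set $J_0$ and unordered sets $J_1,\dots,J_s$, together with elements $\xi_i\in\mu_m$ for $i\notin J_0$, such that each $\mathbf b_l:=(\xi_ib_i)_{i\in J_l}$ with $l\geq 1$ is a block. We normalize by $\xi_i=1$ for the first index of each $J_l$. The \emph{weight} of the decomposition is $N'((b_i)_{i\in J_0})\prod_{l\geq1}M(\mathbf b_l)$. For $m=1$ we assume that $\mathbf b$ is a block and that $J_0$ is empty.

\begin{lem}\label{recursion}
We have $D_\alpha=\sum D_s\cdot(\text{weight})$, where the sum is over all decompositions of $\mathbf b$.
\end{lem}

\begin{proof}
Choose a general $c\in k^\alpha$. Over the algebraic closure of $k((t))$, consider the tuples $(z_i)$ for which $\omega=tm\,dz/\prod_i(z^m-z_i^m)$ has residue $b_i+tc_i$ at $z_i$. (For $m=1$ we set $z_1=0$.) By Lemma \ref{general} there are $D_\alpha$ of them.

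We call a closed disc a \emph{vertex} if it is the smallest disc containing some set of at least two poles. In a coordinate on a vertex, $\omega$ is a constant $\varpi$ times a form which reduces to some $\omega_\tau$. Here $m$ is replaced by $1$ if the vertex does not contain $0$. The reduction has a nonzero residue. So $|\varpi|$ is the largest absolute value of the sum of the residues of $\omega$ in a residue class, which is $1$ or $|t|$. Moreover, $|\varpi|$ increases strictly when we pass to a smaller vertex.

It follows that the $z_i$ are integral, and that the residue classes of the unit disc define a decomposition of $\mathbf b$. Each class which contains a pole contains exactly one vertex, and there $|\varpi|=1$. Put $d_l:=|J_l|$ and let $\tau_l$ be the first $z_i$ with $i\in J_l$. We can write
\[
 z_i=t^{1/(md_0-1)}x_i\quad(i\in J_0),\qquad
 \xi_iz_i=\tau_l+t^{1/(d_l-1)}x_i\quad(i\in J_l),
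\]
where the $x_i$ are integral and the poles on each of these vertices have distinct reductions.

In each $J_l$ with $l\geq1$, replace one residue equation by the sum of all of them, divided by $t$. In the variables $\tau_l,x_i$ the resulting system is integral. Its reduction consists, first, of the equations $m\Res_{\tau_l}\omega_\tau=\sum_{i\in J_l}\xi_ic_i$. The other equations are those counted by $N'((b_i)_{i\in J_0})$ and the $M(\mathbf b_l)$, up to nonzero factors depending only on $\tau$, which can be removed by scaling the $x_i$. By Lemma \ref{general} the reduced system has $D_s\cdot(\text{weight})$ solutions, all of them simple. By Hensel's lemma each of them lifts uniquely.
\end{proof}

A block is \emph{minimal} if no proper nonempty subtuple has sum zero. A minimal block has length $d\leq p$, and Lemma \ref{recursion} gives $M=(d-1)!>0$ for it.

\subsection{The number of solutions}\label{series}

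Again let $m\geq2$. We write $\res$ for the coefficient of $z^{-1}dz$ in an expansion at infinity. It is invariant under substitutions $z\mapsto z+O(1)$. Put $Y:=\sum_iy_i\sum_\xi g^{\xi b_i}$ and $y_0:=m\sum_iy_i$, so that $L=y_0-Y$. Let
\[
 \lambda(z):=\det(z-Y),\qquad u:=\lambda^{1/p}=z+O(z^{-1}).
\]
Define homogeneous polynomials $\rho_d$ and $N_d$ of degree $d$ in the $y_i$ by
\[
 z=u+\sum_{d\geq2}\rho_du^{1-d},\qquad
 (z-y_0)^{1/m-1}u^{-1/m}\,dz=\sum_{d\geq0}N_du^{-d-1}\,du .
\]
Equivalently,
\begin{equation}\label{resform}
 \rho_d=-\frac{1}{d-1}\res u^{d-1}dz,\qquad
 N_d=\res\,(z-y_0)^{1/m-1}u^{d-1/m}dz .
\end{equation}
Substituting $z+y_0$ for $z$, we see that $N(\mathbf b)$ is the coefficient of $y_1\cdots y_\alpha$ in $N_\alpha$.

\begin{prop}\label{count}
If $|J|=d\leq p$, the coefficient of $\prod_{i\in J}y_i$ in $\rho_d$ is the sum of $M((\xi_ib_i)_{i\in J})$ over all $\xi\in\mu_m^J$ for which this tuple is a block. If $\alpha<p-r$, then $N(\mathbf b)$ is the number of solutions of \eqref{system}.
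\end{prop}

\begin{proof}
Put $\Phi(x):=1+\sum\rho_dx^d$, so that $z=u\Phi(1/u)$. We compute two residues, each in the variable $z$ and in the variable $u$:
\begin{align*}
 \frac{\tr Y^d}{pd}&=\frac1d\res z^d\frac{du}u=\frac1d\,[x^d]\,\Phi^d,\\
 [x^\alpha](1-y_0x)^{1/m-1}&=\res\,(z-y_0)^{1/m-1}z^{h/m}dz=[x^\alpha]\,\Phi^{h/m}\sum_dN_dx^d .
\end{align*}
Apply the first identity to $Y=\sum_{i\leq d}y_ig^{b_i}$. The coefficient of $y_1\cdots y_d$ on the left is $(d-1)!$ if $(b_i)$ is a block, and zero otherwise. So the identity is the recursion of Lemma \ref{recursion} for $m=1$, which determines $M$. The first assertion follows by multilinearity. The coefficient of $y_1\cdots y_\alpha$ in the second identity is then the recursion for $m\geq2$, which determines $N'$.
\end{proof}

Expanding $u^{d-1}$ in \eqref{resform} as an exponential, we get for a block of length $d\leq p$
\begin{equation}\label{Mformula}
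 M(\mathbf b)=\sum(1-d)^{s-1}\prod_{l=1}^s(|J_l|-1)!,
\end{equation}
where the sum is over the partitions of $\mathbf b$ into blocks.

\subsection{The proof of Proposition \ref{allbutone} for $\alpha<p-r$}\label{smallone}

Form $L$, $u$, $\rho_d$ and $N_d$ from $b_2,\dots,b_\alpha$. Write $\langle\,\cdot\,\rangle$ for the coefficient of $y_2\cdots y_\alpha$, and put $\Delta:=\det(1+L)^{h/(mp)}$. We have $\sum_{v\in\FF_p}\sum_\xi(1-g^{\xi v})=m(p-U)$, where all entries of $U$ are $1$, and $LU=0$. Hence
\[
 \sum_{v\in\FF_p}N(v,b_2,\dots,b_\alpha)
 =h\,\big\langle\Delta\cdot(\tr(1+L)^{-1}-1)\big\rangle
 =\big((m-1)p-h\big)\langle\Delta\rangle ,
\]
where the second equality is Euler's identity. The term $v=0$ vanishes, so it suffices to show that $\langle\Delta\rangle>0$. Integration by parts gives
\[
 \langle\Delta\rangle=\big\langle\res\,(z-y_0)^{1/m-2}u^{h/m}dz\big\rangle
 =\frac h{m-1}\Big\langle\frac{\sum_dN_d}{1-\sum_d(d-1)\rho_d}\Big\rangle .
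\]
By Proposition \ref{count}, every term in the expansion of the right hand side is nonnegative. Choose a decomposition of $(b_2,\dots,b_\alpha)$ into minimal blocks, with $J_0$ as small as possible. Then $(b_i)_{i\in J_0}$ has only the trivial decomposition. By Lemma \ref{recursion} the corresponding term is positive. \qed

\section{Types for large conductor}\label{large}

For larger $h$ we assemble the forms of \S\ref{small} into Hurwitz trees. The components are joined by exact differential forms, so we begin with these.

\subsection{Packets}

A family $(d_1,\dots,d_s)$ of $s\geq2$ integers in $[2,p]$ is a \emph{packet} if
\[
 \sum_l(d_l-1)\geq p,\qquad\sum_ld_l\leq2p,\qquad d_l+s\leq p+2\ \text{ for all }l .
\]
To \emph{merge} a packet inside a family is to replace it by the single entry $\sum d_l-p\in[2,p]$. A family is \emph{reducible} if successive merges, possibly none, turn it into a single entry.

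We use $\rho_2,\dots,\rho_p$ as coordinates on the space of polynomials $\lambda=z^p+O(z^{p-2})$, and write $\partial_d:=\partial/\partial\rho_d$. Then $\partial_d\lambda=-pz^{p-d}+\cdots$. Every $\rho_d$ is a weighted homogeneous polynomial in these coordinates. Put
\[
 c(d_1,\dots,d_s):=\partial_{d_1}\cdots\partial_{d_s}\rho_{d_1+\dots+d_s}\in\mathbb Q .
\]
The exact forms in the next lemma are studied by Dang \cite{Dang}. The $\mathfrak{sl}_2$-multiplicity in its proof is the one found in \cite{PPZ} for spin invariants of genus zero.

\begin{lem}\label{packet}
Let $s\geq2$, $d_l\in[2,p]$ and $d:=\sum d_l\leq2p$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(d_1,\dots,d_s)$ is a packet,
\item[(b)] $dw/\prod_l(w-w_l)^{d_l}$ is exact for some distinct $w_l\in k$,
\item[(c)] $c(d_1,\dots,d_s)\neq0$.
\end{enumerate}
If they hold, then $c(d_1,\dots,d_s)<0$.
\end{lem}

\begin{proof}
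Put $e_l:=d_l-1$, $\nu:=\sum e_l-p$ and $h':=\nu+s-1=d-1-p$. If $\nu\geq0$, let $\mathbf b$ be the block consisting of $e_1,\dots,e_s$ and $\nu$ entries $-1$. It has length $h'+1\leq p$.

Suppose that (b) holds. The termwise primitive $F$ has degree $d-s<d-1$. So its order of vanishing at infinity is divisible by $p$, and hence equal to $p$. Thus $\nu\geq0$, and $F$ has $\nu$ further zeroes, all simple. The form $-dF/F$ shows that $M(\mathbf b)>0$. Conversely, suppose that $\nu\geq0$ and $M(\mathbf b)>0$. Write one of the forms counted by $M(\mathbf b)$ as $-dF/F$, where $F$ has poles of orders $e_l$ and $\nu$ simple zeroes on the affine line. Then $dF$ is proportional to a form as in (b). So (b) holds if and only if $\nu\geq0$ and $M(\mathbf b)>0$.

If $d\leq p+1$, all three conditions fail; note that $\rho_{p+1}=0$. Let $d\geq p+2$. Define $v=z+\cdots$ by $z=v+\sum_{i\leq p}\rho_iv^{1-i}$. For $I\subset\{1,\dots,s\}$ put $d_I:=\sum_{l\in I}d_l$ and $e_I:=\sum_{l\in I}e_l$. We write $(x)_j$ for the falling factorial. By Lagrange inversion, $\prod_{l\in I}\partial_{d_l}$ applied to $v^x$ has at $\rho=0$ the value $E_I(x)z^{x-d_I}$, where
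\[
 E_I(x)=-x\,(d_I-x-1)_{|I|-1},\qquad E_\emptyset=1 .
\]
Put
\begin{align*}
 \Sigma&:=\sum_{e_I\leq\nu}E_I(h')\frac{(h'-d_I)!}{(\nu-e_I)!}
 =h'\sum_{e_I\leq\nu}(-1)^{|I|}\frac{(\nu-e_I+s-2)!}{(\nu-e_I)!}\\
 &\phantom{:}=h'\,(s-2)!\;[t^\nu]\,(1-t)\prod_l\frac{1-t^{e_l}}{1-t}.
\end{align*}
The last coefficient is the multiplicity of the highest weight $2p-d$ in the tensor product of the irreducible representations of $\mathfrak{sl}_2(\mathbb C)$ of dimensions $e_l$. By the Clebsch--Gordan rule, it is positive if and only if (a) holds. It remains to show that $c(d_1,\dots,d_s)=-\Sigma$, and that $M(\mathbf b)=\nu!\,\Sigma$ if $\nu\geq0$.

The polynomial $\lambda$ is the polynomial part of $v^p$. Let $(v^p)_-$ be the remainder. Expanding $u^{d-1}=(v^p-(v^p)_-)^{(d-1)/p}$ in \eqref{resform} gives $\rho_d=\frac1p\res v^{h'}(v^p)_-\,dz$. Hence
\[
 c(d_1,\dots,d_s)=-\sum_{d_I\leq h'}E_I(h')\,(h'-d_I)_{s-|I|-1}=-\Sigma .
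\]

In a partition of $\mathbf b$ into blocks, exactly one block has integer sum $p$, and the others have integer sum $0$. Let $I$ index the $e_l$ outside the first block. The first block then has length $h'+1-d_I$. Since $v^x=\exp(x\log v)$, the number $E_I(h')$ is the sum over all partitions of $I$ into sets $J$ of $\prod_J(-h')(d_J-1)!/e_J!$. Distributing the entries $-1$ over the blocks, we get $M(\mathbf b)=\nu!\,\Sigma$ from \eqref{Mformula}.
\end{proof}

\begin{lem}\label{sign}
Let $d_l\in[2,p]$ and $d=\sum d_l$. Then $c(d_1,\dots,d_s)\neq0$ if and only if $(d_1,\dots,d_s)$ is reducible. In that case its sign is $(-1)^{\lfloor(d-1)/p\rfloor}$.
\end{lem}

\begin{proof}
We derive the topological recursion for the Frobenius manifold of type $A_{p-1}$ (compare \cite{Dub}). By \eqref{resform},
\begin{equation}\label{first}
 \partial_a\rho_d=-\frac1p\res\,\partial_a\lambda\cdot u^{d-1-p}dz .
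\end{equation}
Let $K$ be the termwise primitive of $\partial_a\partial_b\lambda$, and put $H:=(K\lambda'-\partial_a\lambda\,\partial_b\lambda)/p^2$. Differentiating \eqref{first} and integrating by parts, we find
\[
 \partial_a\partial_b\rho_d=(d-1-p)\res H\,u^{d-1-2p}dz\qquad(d\geq2).
\]
We have $\deg H\leq2p-4$, and the left hand side vanishes for $d\leq p$. So $\deg H\leq p-1$, and $H$ is a combination of $\lambda'$ and the $\partial_e\lambda$. The term $\lambda'$ contributes nothing. The other coefficients are found by taking $d=p+e$. Thus, for $d\geq p+2$,
\[
 \partial_a\partial_b\rho_d=\sum_{e=2}^p\frac{d-1-p}{e-1}\;\partial_a\partial_b\rho_{p+e}\cdot\partial_e\rho_{d-p}.
\]

Let $a,b$ be any two entries of the family, and differentiate with respect to the others. By Lemma \ref{packet}, $c(d_1,\dots,d_s)$ becomes a sum over the packets containing these two entries. Each term is a negative number times the value of $c$ on the family obtained by merging the packet. By induction on $d$, all nonzero terms have the stated sign, and a nonzero term shows that the family is reducible. Conversely, if the family is reducible, we get a nonzero term by choosing $a,b$ in the packet which is merged first.
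\end{proof}

\begin{lem}\label{exact}
Suppose that $dw/\prod_{l=1}^s(w-w_l)^{d_l}$ is exact, with distinct $w_l$ and $d_l\geq1$. Then the $d_l$ have representatives modulo $p$ in $[2,p]$, and these form a reducible family.
\end{lem}

\begin{proof}
Exactness implies that neither the $d_l$ nor their sum $d$ is congruent to $1$ modulo $p$. Multiplying by a $p$th power, we may assume that $d_l\in[2,p]$. By Lemma \ref{packet} we may also assume that $d\geq2p+2$.

Exactness means that the coefficients of $w^{pi-1}$ in $\prod_l(w-w_l)^{p-d_l}$ vanish. These are at most $s-3$ equations. So the solutions with $w_1=0$, $w_2=1$ and distinct $w_l$ form an affine variety of positive dimension. It has a point over a finite extension of $k((t))$ for which some difference $w_l-w_{l'}$ is not a unit. Define vertices as in the proof of Lemma \ref{recursion}. On each vertex the form reduces, after scaling, to an exact form of the same shape with fewer than $s$ poles. We conclude by induction on $s$, working outwards from the smallest vertices.
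\end{proof}

\subsection{The criterion}

Consider a decomposition of $\mathbf b\in(\FF_p^\times)^\alpha$, and put $d_l:=|J_l|$. We call it \emph{good} if $d_0<p-r$, all $d_l\leq p$, its weight is positive, and the family
\begin{equation}\label{family}
 (d_0+r+1,d_1,\dots,d_s)
\end{equation}
is reducible. The first entry is explained by the identity
\begin{equation}\label{pullback}
 \frac{dw}{w^{d_0+r+1}\prod_l(w-w_l)^{d_l}}
 =\frac m{z^p}\cdot\frac{dz}{z^{md_0}\prod_l(z^m-w_l)^{d_l}} .
\end{equation}
The form on the $w$-line is exact if and only if the last factor is exact on the $z$-line.

\begin{thm}\label{orderp}
Let $n=1$, and let $\mathbf b$ be a type for $\phi$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\phi$ has a lift of type $\mathbf b$,
\item[(b)] $\mathbf b$ is realizable,
\item[(c)] $\mathbf b$ has a good decomposition,
\item[(d)] $N(\mathbf b)\neq0$.
\end{enumerate}
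\end{thm}

\begin{proof}
Corollary \ref{irreducible} says that (a) implies (b).

(b)$\Rightarrow$(c). We use induction on $\alpha$. At the same time we treat blocks in the auxiliary case $m=1$, where the first entry of \eqref{family} is omitted. In the range of \S\ref{small} the trivial decomposition is good. Outside this range, one of the equations \eqref{system} is the $p$th power of another. So the solutions (with $z_1=0$, if $m=1$) form an affine variety of positive dimension. It has a point over a finite extension of $k((t))$ with $\max|z_i|>1$.

Let $\omega$ be the corresponding logarithmic form. On each vertex write $\omega=\varpi\omega'$, where $\omega'$ has nonzero reduction. We always have $|\varpi|\leq1$, and $|\varpi|<1$ on the largest vertex. If $|\varpi|<1$, the reduction is exact, because $\C\omega'=\varpi^{1-1/p}\omega'$. If $|\varpi|=1$, the reduction is logarithmic and has simple poles. An exact form has no simple pole, so every pole of $\omega$ lies in a vertex of the second kind. These vertices are disjoint, and each has fewer poles than $\omega$. By induction we get good decompositions for them, where we choose one vertex from each $\mu_m$-orbit. Lemma \ref{exact} and \eqref{pullback}, applied to the other vertices, show that their union is good.

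(c)$\Rightarrow$(a). By \cite[Theorem 3.6 and the proof of Corollary 3.7]{BW}, every Hurwitz tree for $G$ with conductor $h$ and different $0$ is the tree of a lift of $\phi$. Its residues are the Kummer exponents of this lift, up to a common factor which can be changed by scaling all its forms.

We build such a tree, in the sense of \cite[Definition 3.2]{BW}, from a good decomposition. There is one leaf for each multiple $\xi\mathbf b_l$ of each block, and a central leaf for $J_0$ if this set is nonempty. The logarithmic forms on the leaves exist because the weight is positive.

Now follow a sequence of merges which reduces \eqref{family}. For each merge, Lemma \ref{packet} gives an exact form. If the merge does not involve the entry coming from $J_0$, we take $m$ components which carry the multiples of this form by $\mu_m$. If it does, we move the pole of that entry to $w=0$ and take one component with the pullback \eqref{pullback}. The subtrees already constructed are attached by their points at infinity to the points corresponding to their entries. Multiplying by $p$th powers, equivariantly, we arrange that the pole order at each of these points is the number of simple poles on the leaves above it. (This number is zero at $z=0$ if no subtree is attached there.)

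The orders of the two forms at each node then add up to $-2$. The group $\mu_m$ acts by $z\mapsto\xi z$ on the central components and permutes the others freely. This action is admissible and multiplies the forms by $\xi$. Finally, choose differents which increase strictly from $0$ at the root to $1$ at the leaves. They determine positive thicknesses, and we obtain the required tree.

(c)$\Leftrightarrow$(d). The eigenvalues of $Y$ are indexed by $\FF_p$, and are constant on $\mu_m$-orbits. So $\lambda=(z-y_0)\Pi^m$ for a monic polynomial $\Pi$ of degree $r$. By \eqref{resform}, $N_d=\res\Pi^{m-1}u^{d+r-p}dz$. As $\deg\Pi^{m-1}=p-1-r$, this polynomial is a combination of the $\partial_e\lambda$ with $r+1\leq e\leq p$. We find the coefficients from \eqref{first} by taking $d<p-r$, and obtain
\[
 N_\alpha=\sum_{0\leq d_0<p-r}N_{d_0}\cdot\partial_{d_0+r+1}\,\rho_{\alpha+r+1}.
\]
By Proposition \ref{count} it follows that
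\[
 N(\mathbf b)=\sum m^s\,c(d_0+r+1,d_1,\dots,d_s)\cdot(\text{weight}),
\]
where the sum is over the decompositions with $d_0<p-r$ and all $d_l\leq p$. By Lemma \ref{sign}, the nonzero terms are those of the good decompositions, and they all have the same sign.
\end{proof}

\subsection{The proof of Proposition \ref{allbutone} for $\alpha>p-r$}\label{largeone}

There is a local action with $n=1$ and conductor $m\alpha-1$. So, by Theorem \ref{orderp}, it suffices to find $b_1$ together with a good decomposition. We use induction on $\alpha$. Let $\iota\in[1,p-1]$ be the residue of $\alpha+r$ modulo $p$. By a block in $\mathbf b':=(b_2,\dots,b_\alpha)$ we mean a block formed by multiples $\xi_ib_i$ of some of its entries.

\medskip\noindent
\textbf{Case 1:} $\mathbf b'$ contains disjoint minimal blocks, of lengths $d_1,\dots,d_s$, with $\sum(d_l-1)\geq\iota$.

Choose such a family from which no block can be omitted. Then $s\leq\iota$, and $d_l+s\leq p+1$ for all $l$. Moreover,
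\[
 \iota+s\leq\sum d_l\leq(\iota-1)+(d_1-1)+s\leq p+\iota-1 .
\]
So $d':=p+\iota+1-\sum d_l$ lies in $[2,p+1-s]$, and $(d',d_1,\dots,d_s)$ is a packet. Put $\alpha':=\alpha-\sum d_l\geq1$. Then $\alpha'+r+1\equiv d'\pmod p$, so $\alpha'$ is primitive. By induction, or by \S\ref{smallone}, the remaining entries of $\mathbf b'$ together with a suitable $b_1$ have a good decomposition. Its family reduces to the single entry $d'$. Adding our blocks gives a good decomposition of $\mathbf b$.

\medskip\noindent
\textbf{Case 2:} every family of disjoint minimal blocks in $\mathbf b'$ has $\sum(d_l-1)\leq\iota-1$.

Multiply the entries of $\mathbf b'$ by elements of $\mu_m$ so that no two of them add up to zero. Keeping these values fixed, remove minimal blocks until the remainder $Z$ has no nonempty subtuple with sum zero. Then $|Z|\leq p-1$. The $s$ removed blocks have length at least $3$, so $s\leq(\iota-1)/2<p-r$. From $\alpha-1=|Z|+\sum d_l$ we get $\alpha+r<2p+\iota$. Hence $\alpha+r=p+\iota$.

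Now consider all ways of dividing $\mathbf b'$, after multiplying its entries by elements of $\mu_m$, into $s<p-r$ minimal blocks and a remainder $Z$ without a nonempty subtuple of sum zero. Choose one with $|Z|$ minimal. We have $|Z|\geq p-r-s\geq1$.

We claim that $|Z|+s\leq p-1$. Otherwise $|Z|\geq r+1$. Let $x_1,x_2,\dots$ be the entries of $Z$. By the Cauchy--Davenport theorem,
\[
 \mu_mx_1+\sum_{i\geq2}(\mu_mx_i\cup\{0\})=\FF_p .
\]
So a further minimal block can be removed from $Z$. By the minimality of $|Z|$ we must have $s=p-r-1$. But then $\alpha-1\geq r+1+2s=2p-r-1$, which contradicts $\alpha+r<2p$.

Put $b_1:=-\sum x_i$. Together with $Z$ it forms a minimal block, so we have a decomposition of $\mathbf b$ with $J_0$ empty and with positive weight. Its family $(r+1,|Z|+1,d_1,\dots,d_s)$ has $s+2$ entries and sum $p+\iota+1$. It is a packet, because $s\leq\iota-1$, $s<p-r$, $|Z|+s\leq p-1$ and $d_l+s\leq\iota+1$. \qed

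\subsection{The proof of Theorem \ref{main}}

A lift of $\phi$ of type $\mathbf a$ induces a lift of type $\bar{\mathbf a}$ of the quotient action of $\ZZ/p\rtimes\mu_m$. Conversely, by Theorem \ref{tower} applied $n-1$ times, every such lift extends to a lift of $\phi$ of type $\mathbf a$. So (i) follows from Theorem \ref{orderp}. Part (ii) follows from (i), Theorem \ref{orderp} and Proposition \ref{allbutone}. \qed

\end{document}
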